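\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\NF}{N_G^{\mathcal{F}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title[Formal groups and the growth of Tate cohomology]{Formal groups and\\ the growth of Tate cohomology}
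\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be a commutative formal group over the valuation ring of a complete discretely valued field $K$, and let $L/K$ be finite and Galois. For every $n \geq 1$ we decide whether the Galois module $F_L^n$ of points of level $n$ is cohomologically trivial. The dimension of $\cF$ and the characteristic of $K$ are arbitrary, and the residue field may be imperfect. For finite residue fields we also find the exact rate of polynomial growth of the Tate cohomology of $F_L^n$. We then treat non-discrete valuations and give an application to abelian varieties with good reduction.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite Galois extension $L/K$ of local fields whose residue fields have characteristic $p$. Write $G$ for its Galois group, $G_i$ for the ramification groups and $\fP_L$ for the maximal ideal of $\cO_L$. By a theorem of K\"ock \cite{Ko}, the $G$-module $\fP_L^n$ is cohomologically trivial precisely when $L/K$ is weakly ramified (that is, $G_2=1$) and $n \equiv 1 \bmod |G_1|$. A commutative formal group $\cF$ over $\cO_K$ gives rise to further $G$-modules $F_L^n=\cF(\fP_L^n)$. Ellerbrock and Nickel \cite[\S 3]{EN} proved that they obey the same criterion, provided that $n>1$, that $\cF$ has dimension one and that $K$ has characteristic $0$. They also observed that for $n=1$ the answer depends on $\cF$.

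Several cases of level one are understood over $p$-adic fields. Groups of multiplicative type were studied by Mazur \cite{Ma}, Lubin and Rosen \cite{LR}, and Bley and Cobbe \cite{BC}. For one-dimensional groups of height at least $2$, Brau \cite[Proposition 3.5]{Br} showed that the norm in a ramified extension of degree $p$ is onto exactly when $G_2=1$. Forr\'as and M\"uller \cite[Corollary 2.6]{FM} proved that the cohomology of such groups vanishes in cyclic weakly ramified extensions. A criterion for one-dimensional groups over $p$-adic fields can be pieced together from these results.

Our first result, Theorem \ref{thm:A}, settles the question for all levels, all dimensions and all complete discretely valued fields of residue characteristic $p$. For $n>1$, K\"ock's criterion persists. At level one the group $\cF$ enters only through its Hasse--Witt operator $\varphi$ over the residue field of $L$. Namely, $\varphi-1$ has to be bijective if $L/K$ is not tamely ramified, and $\varphi$ has to be bijective as well if $L/K$ is not weakly ramified.

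It is then natural to ask how large the cohomology is when it does not vanish. Theorem \ref{thm:B} answers this for local fields. Let $P$ be a $p$-Sylow subgroup of $G$, and let $c \geq 0$ be the least integer with $\log|H^q(P,F_L^n)|=O(q^{c-1})$. For $n>1$ we show that
\[
 p^c=\max_E \frac{|E|}{\gcd(n-1,\,[E:E\cap G_2])},
\]
where $E$ runs through the elementary abelian subgroups of $G_1$. For $n=1$ the number $c$ is the $p$-rank of $G_1$, the $p$-rank of $G_2$, or zero, according to the behaviour of $\varphi$. The theorem of Ellerbrock and Nickel is contained in the case $c=0$. As far as we know, the formula is new even for ideals and for principal units.

Theorem \ref{thm:C} deals with non-discrete valuations. It is a counterpart, for a single extension and an arbitrary ideal, of the vanishing theorem of Coates and Greenberg \cite{CG} for deeply ramified fields and of Bondarko's converse \cite{Bo}. Here one case is not fully decided. For the maximal ideal and bijective $\varphi$ we obtain necessary conditions, and we prove them sufficient for two large classes of fields only. Example \ref{ex:counter} shows that they are not sufficient in general.

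The results are stated in \S \ref{sec:setup}. In \S \ref{sec:p} we study extensions of degree $p$, following the method of \cite[Chapter V]{Se} and Hazewinkel's expansion of the norm \cite{Ha}. The criteria are deduced in \S \ref{sec:ct} and the growth formula in \S \ref{sec:growth}. Finally, in \S \ref{sec:apps} we decide when the $L$-rational points of an abelian variety with good reduction are cohomologically trivial.

\subsection*{Notation and conventions}
Throughout, $K$ is complete for a non-trivial valuation $v:K^\times\to\R$, and its residue field $\kappa$ has characteristic $p>0$. We call $K$ a \emph{local field} if $v$ is discrete and $\kappa$ is finite. We put $\Gamma_K=v(K^\times)$ and $K_{>r}=\{x\in K\mid v(x)>r\}$, and define $K_{\geq r}$ likewise. Thus $\cO_K=K_{\geq0}$ and $\fP_K=K_{>0}$. The extension $L/K$ is finite and Galois with group $G$. The residue field of $L$ is $\lambda$, and $e=[\Gamma_L:\Gamma_K]$, $f=[\lambda:\kappa]$. A bar denotes reduction. For a vector $x=(x_j)$ we set $v(x)=\min_j v(x_j)$ and $x^{(p)}=(x_j^p)$. Automorphisms, the trace $\Tr=\Tr_{L/K}$ and the norm $N=N_{L/K}$ are applied to vectors coordinatewise.

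\section{Formal groups over complete fields} \label{sec:setup}

\subsection{Tate cohomology}
The symbol $H^q$ stands for Tate cohomology. A $G$-module $M$ is \emph{cohomologically trivial} if $H^q(U,M)$ vanishes for every subgroup $U$ and every $q \in \Z$. If $M$ is cohomologically trivial for a normal subgroup $H$ of $U$, then inflation gives isomorphisms
\begin{equation} \label{eq:inf}
 H^q(U/H,M^H)\simeq H^q(U,M),\qquad q>0.
\end{equation}

\begin{lemma} \label{lem:layers}
Let $P$ be a $p$-Sylow subgroup of $G$, and let $1=H_0\subset\dots\subset H_m=P$ be normal subgroups of $P$ with successive quotients of order $p$. A $\Z_{(p)}[G]$-module $M$ is cohomologically trivial if and only if each $M^{H_i}$ is cohomologically trivial for $H_{i+1}/H_i$.
\end{lemma}

\begin{proof}
By \cite[Chapter IX, Theorem 8]{Se}, cohomological triviality can be tested on Sylow subgroups in degrees $1$ and $2$. Now apply \eqref{eq:inf} to $H_i\subset H_{i+1}$ and use induction on $i$.
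\end{proof}

\begin{definition}
Let $P$ be a finite $p$-group and $M$ a $P$-module with finite Tate cohomology groups. The \emph{complexity} $\cx_P(M)$ is the least integer $c\geq0$ such that $\log|H^q(P,M)|=O(q^{c-1})$ as $q\to\infty$. We write $\rk(P)$ for the largest rank of an elementary abelian subgroup of $P$.
\end{definition}

Thus complexity $0$ means cohomological triviality.

\subsection{Ramification groups}
The group
\[
 G_1=\{\sigma\in G\mid v(\sigma x-x)>v(x)\text{ for all }x\in L^\times\}
\]
is the unique $p$-Sylow subgroup of the inertia group \cite[Chapter II, \S 9]{Ne}. We call $L/K$ \emph{tamely ramified} if $G_1=1$.

We choose the chain in Lemma \ref{lem:layers} so that it contains $G_1$, and call the extensions $L^{H_i}/L^{H_{i+1}}$ the \emph{layers} of $L/K$. A layer is \emph{wild} if $H_{i+1}\subseteq G_1$; the other layers are unramified. The extension $\lambda/\kappa$ is separable if and only if all wild layers have residue degree $1$. In that case all fields in the wild layers have residue field $\lambda$.

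Now let $v$ be discrete, and normalize it by $\Gamma_L=\Z$. For $i\geq1$ let $G_i$ consist of those $\sigma$ with $v(\sigma x-x)\geq v(x)+i$ for all $x\in L^\times$. These are the usual ramification groups if $\lambda/\kappa$ is separable. We call $L/K$ \emph{weakly ramified} if $\lambda/\kappa$ is separable and $G_2=1$. For $1\neq\sigma\in G_1$ let $t(\sigma)$ be the largest $i$ with $\sigma\in G_i$. If $G=G_1$, $f=1$ and $H$ is normal in $G$, then by \cite[Chapter IV, Proposition 3]{Se} the corresponding function for $L^H/K$ is
\begin{equation} \label{eq:herbrand}
 t(\sigma H)=\frac{1}{|H|}\sum_{\tau\in H}t(\sigma\tau),\qquad \sigma\notin H.
\end{equation}

\subsection{The Hasse--Witt operator}
Let $\cF$ be a commutative formal group of dimension $d\geq1$ over $\cO_K$, given by a formal group law. For a non-zero ideal $\fa\subseteq\fP_L$, this law makes $\fa^{\oplus d}$ into a $\Z_{(p)}[G]$-module $\cF(\fa)$. We have $\cF(\fa)^H=\cF(\fa\cap L^H)$ for each subgroup $H$. We denote the norm map of this module by $\NF$, and put $F_L^n=\cF(\fP_L^n)$ if $v$ is discrete. Since $v((y+_\cF z)-y-z)\geq v(y)+v(z)$, we have
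\begin{equation} \label{eq:diff}
\begin{aligned}
 v(x-_\cF y)&=v(x-y),\\
 v\bigl((x-_\cF y)-(x-y)\bigr)&\geq v(x-y)+v(y).
\end{aligned}
\end{equation}

Consider the series
\begin{equation} \label{eq:sum}
 X_1+_\cF\dots+_\cF X_p,\qquad X_i=(X_{i1},\dots,X_{id}).
\end{equation}
It is invariant under cyclic permutation of the $X_i$. Every monomial has an orbit of length $p$, except for the monomials in the $d$ products $X_{1j}\cdots X_{pj}$. Let $A$ be the $d\times d$ matrix whose $j$-th column is the coefficient of $X_{1j}\cdots X_{pj}$. Setting all $X_i$ equal shows that
\[
 [p](X)\equiv AX^{(p)} \mod (p,\deg 2p).
\]

\begin{definition}
The \emph{Hasse--Witt operator} of $\cF$ over $\lambda$ is the additive map $\varphi:\lambda^d\to\lambda^d$, $x\mapsto\bar Ax^{(p)}$.
\end{definition}

This is the $p$-th power map on the Lie algebra of the special fibre. If $\varphi$ is surjective, then $\bar A$ is invertible and $\lambda$ is perfect; conversely, these two conditions make $\varphi$ bijective.

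\begin{example}
We have $\varphi=0$ for $\mathbb G_a$ and $\varphi(x)=x^p$ for $\mathbb G_m$. If $d=1$ and $\lambda$ is finite, then $\varphi$ is bijective if and only if $\cF$ has height one, and $\varphi-1$ is bijective if and only if $N_{\lambda/\Fp}(\bar A)\neq1$.
\end{example}

\subsection{Statement of the main results}

\begin{theorem} \label{thm:A}
Suppose that $v$ is discrete.
\begin{enumerate}
\item[(i)] For $n>1$, the $G$-module $F_L^n$ is cohomologically trivial if and only if $L/K$ is weakly ramified and $n\equiv1\bmod|G_1|$.
\item[(ii)] The $G$-module $F_L^1$ is cohomologically trivial if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $L/K$ is tamely ramified;
\item[(b)] $L/K$ is weakly ramified and $\varphi-1$ is bijective;
\item[(c)] both $\varphi$ and $\varphi-1$ are bijective.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:B}
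Let $K$ be a local field and let $P$ be a $p$-subgroup of $G$ containing $G_1$. Then all groups $H^q(P,F_L^n)$ are finite. For $n>1$ we have
\[
 \cx_P(F_L^n)=\max_E\,\log_p\frac{|E|}{\gcd(n-1,\,[E:E\cap G_2])},
\]
where $E$ runs through the elementary abelian subgroups of $G_1$. Moreover,
\[
 \cx_P(F_L^1)=\begin{cases}
 \rk(G_1)&\text{if $\varphi-1$ is not bijective,}\\
 \rk(G_2)&\text{if $\varphi-1$ is bijective but $\varphi$ is not,}\\
 0&\text{if both are bijective.}
 \end{cases}
\]
Whenever the complexity is positive, $H^q(P,F_L^n)\neq0$ for every $q\in\Z$.
\end{theorem}

For instance, if $L/K$ is weakly ramified, $|G_1|=p^a$, and $p^b$ is the exact power of $p$ dividing $n-1>0$, then the complexity is $\max\{a-b,0\}$.

\begin{theorem} \label{thm:C}
Suppose that $v$ is not discrete, and let $\fa\subseteq\fP_L$ be a non-zero ideal.
\begin{enumerate}
\item[(i)] If $\Tr(\fP_L)=\fP_K$, then $\cF(\fa)$ is cohomologically trivial if and only if $L/K$ is tamely ramified or $\fa$ is not principal.
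\item[(ii)] If $\Tr(\fP_L)\neq\fP_K$ and $\cF(\fa)$ is cohomologically trivial, then $\fa=\fP_L$ and $\varphi$ is bijective. In addition, either $\Gamma_K=p\Gamma_K$, or $[\Gamma_K:p\Gamma_K]=p$ and $\varphi-1$ is bijective.
\item[(iii)] The conditions obtained in (ii) are sufficient if $K$ is spherically complete. They are also sufficient if $K$ is the completion of an algebraic extension of a complete discretely valued field $K_0$ with perfect residue field, and $\cF$ is defined over $\cO_{K_0}$.
\end{enumerate}
\end{theorem}

\section{Extensions of degree $p$} \label{sec:p}

In this section $G=\langle\sigma\rangle$ has order $p$.

\subsection{The additive group}
Let $D$ be the operator $\sigma-1$ on $L$, and put
\[
 \delta(x)=v(Dx)-v(x),\qquad s=\inf_{x\in L^\times}\delta(x)\geq0.
\]
By Ostrowski's lemma, $ef$ is $p$ or $1$. If $ef=p$, let $\xi$ be an element with $v(\xi)\notin\Gamma_K$, or a unit with $\bar\xi\notin\kappa$. Then $v(\sum_{i<p}a_i\xi^i)=\min_iv(a_i\xi^i)$ for $a_i\in K$, and hence $s=\delta(\xi)$. If $ef=1$, the extension is called \emph{immediate}. In this case every $x\neq0$ admits $a\in K$ with $v(x-a)>v(x)$, so the infimum is not attained; in particular, $v$ is not discrete. If $L/K$ is unramified, then $s=0$. Otherwise $G=G_1$, and $\delta$ takes only positive values.

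The image of the trace in the next lemma is known; see \cite[Chapter V, \S 3]{Se} for the classical case and \cite[\S 5]{KR} for immediate extensions. We give one proof for all cases.

\begin{lemma} \label{lem:linear}
\begin{enumerate}
\item[(i)] We have $v(p)\geq(p-1)s$, and $v(\Tr x)\geq v(x)+(p-1)s$ for $x\in L^\times$. The latter inequality is strict if $L/K$ is immediate.
\item[(ii)] For every $r\in\R$ the sequence
\[
 L_{>r}\xrightarrow{\ D\ }L_{>r+s}\xrightarrow{\ \Tr\ }K_{>r+ps}\longrightarrow0
\]
is exact. If $L/K$ is unramified, the same holds with $\geq$ in place of $>$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $G=G_1$. We have
\begin{equation} \label{eq:trace}
 \Tr=D^{p-1}+pU,\qquad U\in1+D\Z[D],
\end{equation}
and $U$ preserves valuations. For $y\neq0$ of trace zero this gives $v(p)+v(y)=v(D^{p-1}y)\geq v(y)+(p-1)s$, with strict inequality in the immediate case. A second use of \eqref{eq:trace} proves (i).

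For (ii) choose $\xi\in L\setminus K$ with $\delta(\xi)=s+\epsilon$. Here $\epsilon\geq0$ may be taken arbitrarily small, and we take $\epsilon=0$ in the unramified case. Let $g$ be the minimal polynomial of $\xi$. For $0<j<p$ the elements $\sigma^j-1$ and $D$ divide each other in $\Z[G]$, so $v(g'(\xi))=(p-1)(v(\xi)+s+\epsilon)$. Write $g(X)/(X-\xi)=\sum b_iX^i$. Then $v(b_i)\geq(p-1-i)v(\xi)$, and the $b_i/g'(\xi)$ form the basis dual to $1,\xi,\dots,\xi^{p-1}$ under the trace. By (i) we obtain
\begin{equation} \label{eq:orth}
 v(c_j\xi^j)\geq v\Bigl(\sum_{i=0}^{p-1}c_i\xi^i\Bigr)-(p-1)\epsilon
 \qquad (c_i\in K,\ 0\leq j<p).
\end{equation}
Moreover, $\theta=\xi^{p-1}/g'(\xi)$ has trace $1$ and valuation $-(p-1)(s+\epsilon)$. Surjectivity now follows from $z=\Tr(\theta z)$ for $z \in K$.

An element $y \neq 0$ of trace zero has the form $Dx$ with $x\in L$. It suffices to find $a\in K$ with $v(x-a)\geq v(y)-s-p\epsilon$. If $s=0$, take $a=\Tr(\theta x)$ and note that $x-a=\sum_j\sigma^j(\theta)(x-\sigma^jx)$. If $s>0$, assume that $(p-1)\epsilon<s$. Write $x=\sum a_i\xi^i$, $\mu=\min_{i\geq1}v(a_i\xi^i)$ and $u=D\xi/\xi$. Then
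\[
 y=\sum a_i\xi^i\bigl((1+u)^i-1\bigr)=u(w+w'),\qquad w=\sum ia_i\xi^i,
\]
with $v(w')\geq\mu+s$. By \eqref{eq:orth} we have $v(w)\leq\mu+(p-1)\epsilon<v(w')$. Hence $v(y)\leq\mu+s+p\epsilon$, and we can take $a=a_0$.
\end{proof}

\subsection{The norm map}
Put $\nu(r)=\min\{pr,\,r+(p-1)s\}$. This function is strictly increasing, and $\nu(r)=pr$ for $r\leq s$. The following lemma is a version of \cite[Corollary 2.4.2]{Ha} in several variables.

\begin{lemma} \label{lem:norm}
For $x\in\cF(\fP_L)$ we have $v(\NF x)\geq\nu(v(x))$ and
\[
 v(\NF x-\Tr x-A\,Nx)\geq\nu(2v(x)).
\]
\end{lemma}

\begin{proof}
Substitute $X_i=\sigma^ix$ in \eqref{eq:sum}. The linear terms give $\Tr x$. Every other orbit of length $p$ gives the trace of an element of valuation at least $2v(x)$, to which Lemma \ref{lem:linear}(i) applies. The invariant monomials give $A\,Nx$ and terms of valuation at least $2pv(x)$.
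\end{proof}

\begin{prop} \label{prop:exact}
For every $r\geq0$ the sequence
\[
 \cF(L_{>r})\xrightarrow{\ \sigma-1\ }\cF(L_{>r+s})\xrightarrow{\ \NF\ }\cF(K_{>r+ps})\longrightarrow0
\]
is exact. If $L/K$ is unramified, then $\cF(\fa)$ is cohomologically trivial for every non-zero ideal $\fa\subseteq\fP_L$.
\end{prop}

\begin{proof}
The sequence for $r=0$ is the union of those for $r>0$, so let $r>0$. By Lemma \ref{lem:norm},
\[
 v(\NF y-\Tr y)>2r+ps\quad\text{whenever }v(y)>r+s.
\]
Given $z\in\cF(K_{>r+ps})$, Lemma \ref{lem:linear} provides such a $y$ with $\Tr y=z$. Then $z-_\cF\NF y$ lies in $\cF(K_{>2r+ps})$. Repeating this with $2r,4r,\dots$ and summing proves surjectivity.

Next let $v(y)>r+s$ and $\NF y=0$. Then $v(\Tr y)>2r+ps$, so Lemma \ref{lem:linear} yields $y=Dx+y'$ with $v(x)>r$ and $v(y')>2r+s$. By \eqref{eq:diff}, the element $y-_\cF(\sigma x-_\cF x)$ has valuation greater than $2r+s$. Its norm is again zero, and iteration proves exactness in the middle.

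If $L/K$ is unramified, then $s=0$, and for $r>0$ the argument also works with $\geq$. Every $\fa$ is of the form $L_{>r}$ or $L_{\geq r}$, so $H^{-1}(G,\cF(\fa))$ and $H^0(G,\cF(\fa))$ vanish.
\end{proof}

\begin{corollary} \label{cor:high}
Suppose that $\Gamma_L=\Z$, $G=G_1$ and $n>1$. Then $F_L^n$ is cohomologically trivial if and only if $e=p$, $s=1$ and $n\equiv1\bmod p$.
\end{corollary}

\begin{proof}
The least valuation occurring in $(F_L^n)^G$ is $e\lceil n/e\rceil$. If the norm is onto, then
\[
 \nu(n)\leq e\lceil n/e\rceil\leq n+p-1<pn.
\]
As $s\geq1$, this forces the three conditions. Conversely, if they hold, then Proposition \ref{prop:exact} with $r=n-2$ gives an exact sequence $F_L^{n-1}\to F_L^n\to(F_L^n)^G\to0$. Since $n-1\in\Gamma_K$ and $\lambda=\kappa$, we have $F_L^{n-1}=(F_L^{n-1})^G+_\cF F_L^n$. Hence $(\sigma-1)F_L^{n-1}=(\sigma-1)F_L^n$.
\end{proof}

\subsection{The maximal ideal}
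Assume for the rest of this section that $s>0$. By Proposition \ref{prop:exact} with $r=0$, the groups $H^{-1}(G,\cF(\fP_L))$ and $H^0(G,\cF(\fP_L))$ are the kernel and the cokernel of the map
\begin{equation} \label{eq:Nbar}
 \widetilde N:\cF(\fP_L)/\cF(L_{>s})\longrightarrow\cF(\fP_K)/\cF(K_{>ps})
\end{equation}
induced by the norm. By Lemma \ref{lem:norm}, its graded pieces are
\[
 N_r:(L_{\geq r}/L_{>r})^{\oplus d}\to(K_{\geq pr}/K_{>pr})^{\oplus d},\quad x\mapsto\Tr x+A\,Nx,
\]
for $0<r\leq s$. If $r=v(\eta)$ with $\eta\in L$, we use $\eta$ and $N\eta$ to regard $N_r$ as a map $\lambda^d\to\kappa^d$. As $\overline{Ny}=\bar y^p$ for $y\in\cO_L$, we get $N_r=\varphi-T$. Here $T:\lambda\to\kappa$ is the $\kappa$-linear form induced by $y\mapsto-\Tr(\eta y)/N\eta$, and it does not depend on $\cF$. For a suitable $\eta$ we have
\begin{equation} \label{eq:graded}
 N_r=\begin{cases}
 \varphi&\text{if $r<s$ or $L/K$ is immediate,}\\
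 \varphi-1&\text{if $r=s$ and $e=p$.}
 \end{cases}
\end{equation}
Indeed, in the first case $T=0$ by Lemma \ref{lem:linear}(i). In the second case take $\eta=D\xi/\xi$ with $v(\xi)\notin\Gamma_K$. Then $N(1+\eta)=1$, so the case $\cF=\mathbb G_m$ shows that $T(1)=1$.

We shall also need the condition
\begin{equation} \label{eq:star}
 \cF(\fP_K)=\NF(\cF(\fP_L))+_\cF\cF(K_{\geq ps}).
\end{equation}

\begin{lemma} \label{lem:low}
Suppose that $N_r$ is injective for all $r<s$. Then \eqref{eq:star} implies that these maps are bijective. The converse holds if $K$ is spherically complete, in particular if $v$ is discrete.
\end{lemma}

\begin{proof}
The hypothesis gives
\begin{equation} \label{eq:isom}
 \min\{v(\NF x),ps\}=p\min\{v(x),s\},
\end{equation}
which implies the first claim. For the converse, suppose that $z\in\cF(\fP_K)$ is not in the right hand side of \eqref{eq:star}. Let $pr\leq ps$ be the supremum of the numbers $v(z-\NF x)$. Choose $x_i$ with $v(z-\NF x_i)=pr_i$, where $r_1\leq r_2\leq\dots$ tends to $r$. Then $v(x_{i+1}-x_i)\geq r_i$ by \eqref{eq:isom}. As $L$ is spherically complete, there is an $x$ with $v(x-x_i)\geq r_i$ for all $i$. It satisfies $v(z-\NF x)=pr$, and so $r<s$. The surjectivity of $N_r$ now gives a better approximation to $z$, a contradiction.
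\end{proof}

\begin{lemma} \label{lem:fierce}
If $f=p$, then $N_s$ is not injective.
\end{lemma}

\begin{proof}
Here $\lambda=\kappa(u)$ is purely inseparable over $\kappa$, and $\kappa$ is infinite. Lift $u$ to a unit $\xi$ and take $\eta=D\xi$. For $c\in\cO_K$, the element $1+\eta/(\xi+c)$ has norm $1$. The case $\cF=\mathbb G_m$ therefore gives
\[
 T\bigl((u+c)^{-1}\bigr)=(u+c)^{-p},\quad\text{that is,}\quad T\bigl((u+c)^{p-1}\bigr)=1,
\]
for all $c\in\kappa$. This is a polynomial identity in $c$. It remains true for $c$ in any finite Galois extension $\kappa'$ of $\kappa$, if we extend $T$ linearly to the field $\lambda\otimes_\kappa\kappa'$.

If $\varphi$ is nilpotent, choose $0\neq w\in\kappa^d$ with $\varphi(w)=0$ and $0\neq y\in\ker T$. Then $N_s(yw)=0$. Otherwise, as for any $p$-linear map, there is a vector $w\neq0$ over an algebraic closure with $\varphi(w)=w$. This system of equations is \'etale, so $w$ is defined over some $\kappa'$. For every $c\in\kappa'$, the vector $w/(u+c)$ is killed by $\varphi-T$. Hence so is
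\[
 \sum_{\tau\in\Gal(\kappa'/\kappa)}\frac{\tau(w)}{u+\tau(c)}\in\lambda^d.
\]
As $\kappa$ is infinite, the points $(\tau(c))_\tau$ are Zariski dense in affine space. So the sum is non-zero for some $c$.
\end{proof}

\begin{prop} \label{prop:one}
The module $\cF(\fP_L)$ is cohomologically trivial if and only if $f=1$, all $N_r$ with $0<r\leq s$ are bijective, and \eqref{eq:star} holds.
\end{prop}

\begin{proof}
If the $N_r$ with $r<s$ are injective, then by \eqref{eq:isom} the map \eqref{eq:Nbar} is bijective if and only if $N_s$ is bijective and \eqref{eq:star} holds. In view of the last two lemmas, it remains to prove this injectivity when $f=1$ and $\widetilde N$ is bijective.

Let $v$ be discrete, with $\Gamma_L=\Z$. If $s=1$, there is nothing to prove. If $s>1$, then $N_1=\varphi$ is surjective because $\widetilde N$ is, and so $\varphi$ is bijective.

Let $v$ be non-discrete, and suppose that $a\in\cO_K^d$ satisfies $\bar a\neq0$ and $\varphi(\bar a)=0$. By scaling we find $y\in L$ of trace zero with $v(y)<s$ arbitrarily close to $s$. Then $\Tr(ya)=0$, and Lemma \ref{lem:norm} gives
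\[
 v(\NF(ya))\geq\min\{pv(y)+v(Aa^{(p)}),\ \nu(2v(y))\}>ps.
\]
Thus $ya$ defines a non-zero element of $\ker\widetilde N$, which is impossible. So $\varphi$ is injective, and \eqref{eq:graded} finishes the proof.
\end{proof}

If $v$ is discrete and $f=1$, then $\Gamma_K=p\Gamma_L$. So Lemma \ref{lem:low} and \eqref{eq:graded} give the following.

\begin{corollary} \label{cor:one}
Suppose that $\Gamma_L=\Z$ and $G=G_1$. Then $F_L^1$ is cohomologically trivial if and only if $f=1$, the map $\varphi-1$ is bijective, and either $s=1$ or $\varphi$ is bijective. \qed
\end{corollary}

\section{Cohomological triviality} \label{sec:ct}

Now $G$ is arbitrary again. By Lemma \ref{lem:layers} and Proposition \ref{prop:exact}, cohomological triviality can be tested in the wild layers.

\subsection{Discrete valuations}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $L/K$ is weakly ramified, then by \eqref{eq:herbrand} every wild layer has $e=p$ and, for its own normalized valuation, $s=1$. If $G_2\neq1$, then a subgroup $H$ of order $p$ in $G_2$ gives an extension $L/L^H$ with $s\geq2$.

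(i) In a layer with $e=p$, a level $n>1$ with $n\equiv1\bmod p$ has invariants of level $1+(n-1)/p>1$. Thus Corollary \ref{cor:high} can be applied to the wild layers one after the other. It shows that the stated conditions are sufficient. It also shows that cohomological triviality forces $\lambda/\kappa$ to be separable and $|G_1|$ to divide $n-1$. Applied to $L/L^H$, it excludes $G_2\neq1$.

(ii) We may assume that $G_1\neq1$. Let $F_L^1$ be cohomologically trivial. By Corollary \ref{cor:one}, all wild layers have residue degree $1$. So $\lambda/\kappa$ is separable, and $\varphi-1$ is bijective on $\lambda^d$. If $G_2\neq1$, the same corollary for $L/L^H$ shows that $\varphi$ is bijective. Conversely, $\lambda/\kappa$ is separable in case (b), and also in case (c), where $\lambda$ and hence $\kappa$ is perfect. In both cases all wild layers satisfy the conditions of Corollary \ref{cor:one}.
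\end{proof}

\subsection{Non-discrete valuations}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $s_1,\dots,s_m$ be the invariants $s$ of the layers. Lemma \ref{lem:linear}(ii) and the fact that $p\nmid[L^P:K]$ give
\[
 \Tr(\fP_L)=K_{>(p-1)(s_1+\dots+s_m)}.
\]
This equals $\fP_K$ if and only if all $s_i$ vanish.

(i) An ideal which is not principal has the form $L_{>r}$, so Proposition \ref{prop:exact} applies in every layer. Now let $\fa$ be principal and $G_1\neq1$. The top layer is wild with $s=0$, and hence immediate. So $\fa$ is generated by an element of its base field, whereas the norm strictly raises valuations by Lemmas \ref{lem:linear}(i) and \ref{lem:norm}. Thus the norm is not onto.

(ii) The index $[\Gamma_K:p\Gamma_K]$ does not change in finite extensions. Consider a layer $L'/K'$ with $s>0$, and put $r=\inf v(\fa)$. If $r>0$, then $\nu(r)>r$. Since $\Gamma_{K'}$ is dense, the norm is then not onto. Hence $\fa=\fP_L$. By Proposition \ref{prop:one}, all wild layers have residue field $\lambda$, those with $s=0$ being immediate.

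The group $\Gamma_{K'}$ contains $p\Gamma_{L'}$ and is generated by its elements in $(0,ps)$. By \eqref{eq:graded}, the $N_r$ with $r<s$ are therefore all bijective if and only if $\varphi$ is bijective and $\Gamma_{K'}=p\Gamma_{L'}$. The last equality is equivalent to
\begin{equation} \label{eq:index}
 [\Gamma_K:p\Gamma_K]=[\Gamma_{L'}:\Gamma_{K'}].
\end{equation}
Under these conditions, $N_s$ is bijective if and only if the index \eqref{eq:index} is $1$ or $\varphi-1$ is bijective. Now (ii) follows from Proposition \ref{prop:one}.

(iii) As $\varphi$ is bijective, $\lambda$ is perfect and all wild layers have residue field $\lambda$. Layers with $s=0$ are covered by Proposition \ref{prop:exact}. For a layer $L'/K'$ with $s>0$ it suffices, by the preceding paragraph, to check \eqref{eq:star} and \eqref{eq:index}. Lemma \ref{lem:low} shows that the former implies the latter, and that the two are equivalent if $K$ is spherically complete. In that case $L'/K'$ is not immediate. Then $\Gamma_K\neq p\Gamma_K$, and both sides of \eqref{eq:index} equal $p$.

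In the second case, Krasner's lemma shows that $L'/K'$ is the base change of a Galois extension $L''/K''$ of degree $p$, with $K''\subset K'$ finite over $K_0$. The union of the possible fields $K''$ is dense in $K'$. The invariant $s''$ of $L''/K''$ is at least $s$, and the residue field of $K''$ is perfect. So \eqref{eq:star} holds for each $L''/K''$ by Lemma \ref{lem:low}, and it follows for $L'/K'$ by density.
\end{proof}

\begin{example} \label{ex:counter}
Some hypothesis on $K$ is needed in (iii). Let $p$ be odd, and let $k$ be the completed perfection of $\Fp((\varpi))$, with $v(\varpi)=1$. Let $K$ be the completion of $k(Z)$ for the Gauss valuation with $v(Z)=\rho$, where $\rho>2$ is irrational. Put $L=K(\alpha)$ with $\alpha^p-\alpha=Z^{-1}$. Then $\lambda=\Fp$, $e=[\Gamma_K:p\Gamma_K]=p$ and $ps=\rho$. Let $\cF$ be the reduction modulo $p$ of a Lubin--Tate group over $\Z_p$ for the uniformizer $-p$. Then $A=-1$, so $\varphi$ and $\varphi-1$ are bijective.

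Suppose that $Z/\varpi=\NF x$, and write $x=\sum_{i\in\Z}a_i\alpha^{-i}$ with $a_i\in k$. By \eqref{eq:isom} we have $pv(x)=\rho-1$, and so $2v(x)>s$. The field norm is additive up to traces of products of $p$ conjugates of the summands. Thus Lemma \ref{lem:norm} gives
\[
 Z/\varpi\equiv\sum_i\bigl(a_i\Tr(\alpha^{-i})-a_i^pZ^i\bigr)\mod K_{>\rho}.
\]
The element $\Tr(\alpha^{-i})\in\Fp(Z)$ lies in $\Fp[Z^{-1}]$ for $i\leq0$, equals $-Z$ for $i=1$, and has valuation greater than $\rho$ for $i\geq2$. Comparing coefficients of $Z$ gives $a_1+a_1^p\equiv-\varpi^{-1}\bmod\fP_k$. For $j\in\Z$ let $c_j$ be the coefficient of $\varpi^{-1/p^j}$ in $a_1$. Almost all $c_j$ vanish, and $c_j+c_{j+1}$ is $-1$ for $j=0$ and zero otherwise. Taking the alternating sum gives a contradiction. Hence $H^0(G,\cF(\fP_L))\neq0$.
\end{example}

\section{The growth of the cohomology} \label{sec:growth}

In this section $K$ is a local field and $\Gamma_L=\Z$.

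\subsection{Reduction to finite modules}

\begin{lemma} \label{lem:finite}
Let $n\geq1$ and let $P$ be a $p$-subgroup of $G$.
\begin{enumerate}
\item[(i)] The module $F_L^n$ has a cohomologically trivial submodule which contains $F_L^j$ for all large $j$.
\item[(ii)] The groups $H^q(P,F_L^n)$ are finite. If one of them vanishes, then all of them do.
\item[(iii)] The number $\cx_P(F_L^n)$ is the maximum of $\cx_E(F_L^n)$ over all elementary abelian subgroups $E$ of $P$, and $\cx_E(F_L^n)\leq\rk(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard normal basis argument. Choose a free $\cO_K[G]$-lattice $\Lambda$ in $L$, scaled so that $\Lambda\subseteq\fP_L^n$ and $\Lambda\cdot\Lambda\subseteq\fP_K\Lambda$. The sets $M_i=(\fP_K^i\Lambda)^{\oplus d}$ are submodules of $F_L^n$ with $M_i/M_{i+1}\simeq\kappa[G]^d$. By completeness $M_0$ is cohomologically trivial, which proves (i).

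We may therefore replace $F_L^n$ by the finite $p$-group $M=F_L^n/M_0$. Gasch\"utz \cite{Ga} and Uchida \cite{Uc} proved that such a module over a $p$-group is cohomologically trivial as soon as one Tate cohomology group vanishes. This gives (ii).

Choose an exact sequence $0\to Y\to\Z_p[P]^a\to M\to0$. For each subgroup $U$ of $P$ we get exact sequences
\[
 0\to H^{q-1}(U,M)/p\to H^q(U,Y/pY)\to H^q(U,M)[p]\to0.
\]
As all these groups are killed by $|P|$, the modules $M$ and $Y/pY$ have the same complexity for $U$. For finite $\Fp[P]$-modules, the first claim in (iii) is the theorem of Alperin and Evens \cite{AE}. The second follows from $\cx_E(\Fp)=\rk(E)$ by means of a composition series.
\end{proof}

\subsection{Elementary abelian extensions}
In this subsection we assume that $G=G_1$ is non-trivial and elementary abelian, so that $\lambda=\kappa$. Define $t\geq1$ by $G=G_t\neq G_{t+1}$, and fix a uniformizer $\pi$ of $L$. Let $\omega(\sigma)\in\lambda$ be the residue of $(\sigma\pi/\pi-1)/\pi^t$. Then $\omega:G\to\lambda$ is a non-zero homomorphism with kernel $G_{t+1}$. For $x\in L$ of valuation $j$ we have
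\begin{equation} \label{eq:lead}
 \sigma x-x\equiv j\,\omega(\sigma)\pi^tx\mod\fP_L^{j+t+1}.
\end{equation}
In particular, $G$ acts trivially on each $F_L^n/F_L^{n+t}$.

Fix an $\Fp$-basis $\chi_1,\chi_2,\dots$ of $H^2(G,\Z)$. Let $\Sigma$ be the multiplicative set of non-zero homogeneous polynomials of positive degree in the $\chi_i$, with coefficients in $\Fp$. Its elements define non-zero classes in $H^*(G,\Z)$. We call a class $z\in H^q(G,M)$ \emph{persistent} if $\zeta\cup z\neq0$ for all $\zeta\in\Sigma$. A class is persistent if its image under some map of modules is. Counting monomials and using Lemma \ref{lem:finite}(iii), we see that $\cx_G(F_L^n)=\rk(G)$ whenever $F_L^n$ has a persistent class.

\begin{lemma} \label{lem:trivial}
If $G$ acts trivially on $M$, then every non-zero class in $H^1(G,M)$ is persistent.
\end{lemma}

\begin{proof}
The class is a homomorphism $G\to M$, so it remains non-zero under a suitable map $M\to\Q/\Z$. The isomorphisms $H^q(G,\Q/\Z)\simeq H^{q+1}(G,\Z)$ commute with the action of $\Sigma$ and carry the class to an element of $\Sigma$.
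\end{proof}

\begin{prop} \label{prop:grow-high}
Let $n>1$, and suppose that $t\geq2$ or $n\not\equiv1\bmod p$. Then $\cx_G(F_L^n)=\rk(G)$.
\end{prop}

\begin{proof}
There is an integer $j\geq1$ prime to $p$ with $n-t\leq j<n$. Choose $w\in F_L^j$ of valuation $j$. By \eqref{eq:lead}, the cocycle $\sigma\mapsto\sigma w-_\cF w$ has values in $F_L^n$ and is non-zero modulo $F_L^{n+t}$. Its class is persistent by Lemma \ref{lem:trivial}.
\end{proof}

At level one there is no such element $w$. We shall construct an approximate cocycle instead, and show that an element of $\Sigma$ kills the obstruction to lifting it. We first recall a well-known fact.

\begin{lemma} \label{lem:coprime}
If $|G|>p$, then $p\nmid t$.
\end{lemma}

\begin{proof}
Suppose that $p\mid t$. Let $\omega(\sigma)\neq0$ and $D=\sigma-1$. By \eqref{eq:lead}, the leading term of $D^i\pi$ is $\omega(\sigma)^i\pi^{1+it}$. By \eqref{eq:trace} we have $D^p\pi=-pUD\pi$. So $p\pi^{-(p-1)t}$ is a unit with residue $-\omega(\sigma)^{p-1}$, and $\omega$ takes at most $p$ values. As $v(p)=(p-1)t$, Lemma \ref{lem:linear}(i) shows that $G_{t+1}=1$. Hence $|G|=p$.
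\end{proof}

Put $C(X,Y)=((X+Y)^p-X^p-Y^p)/p\in\Z[X,Y]$. We use two results of Lazard on formal groups over $\Z_{(p)}$-algebras (see \cite{La} and, for several variables, \cite{Ha2}). The first says that a homogeneous symmetric polynomial $2$-cocycle of degree $m$ is a multiple of $(X+Y)^m-X^m-Y^m$ if $m$ is not a power of $p$, and a multiple of $C$ if $m=p$. The second says that $\cF$ is strictly isomorphic to $\mathbb G_a^d$ modulo degree $p$. It gives compatible $G$-isomorphisms
\begin{equation} \label{eq:log}
 F_L^i/F_L^j\simeq(\fP_L^i/\fP_L^j)^{\oplus d},\qquad 1\leq i\leq j\leq pi.
\end{equation}

\begin{prop} \label{prop:kill}
Suppose that $p\nmid t$. Then some element of $\Sigma$ annihilates the image of $H^*(G,F_L^{pt+1})$ in $H^*(G,F_L^{t+1})$.
\end{prop}

\begin{proof}
Put $h=(p-1)t$, $x=\pi^{-t}$ and $y_\sigma=\sigma x-x$. By \eqref{eq:lead} we have $y_\sigma\in\cO_L$ and $\bar y_\sigma=-t\omega(\sigma)$. The cochain $\sigma\mapsto C(x,y_\sigma)$ has values in $\fP_L^{-h}$, and its coboundary is
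\[
 C(x+y_\sigma,\sigma y_\tau)-C(x,y_\sigma+\sigma y_\tau)+C(x,y_\sigma)=C(y_\sigma,\sigma y_\tau).
\]
Hence the class $\beta$ of the cocycle $C(\bar y_\sigma,\bar y_\tau)$ lies in the kernel of
\[
 H^*(G,\lambda)\longrightarrow H^*(G,\fP_L^{-h}/\fP_L).
\]
This cocycle is symmetric, so $\beta$ belongs to $\mathrm{Ext}(G,\lambda)=H^2(G,\Z)\otimes\lambda$. Thus $\beta$ is a linear form in the $\chi_i$ over $\lambda$. It is non-zero on every subgroup $\langle\sigma\rangle$ with $\omega(\sigma)\neq0$, because $C$ defines the non-split extension $\Z/p^2\Z$ of $\Fp$ by $\Fp$. Let $\zeta\in\Sigma$ be the product of the conjugates of $\beta$ under $\Gal(\lambda/\Fp)$. The above kernel is stable under $\cO_K$ and the $\chi_i$. Therefore $\zeta\cup1=0$ in $H^*(G,\fP_L^{-h}/\fP_L)$.

Now let $j>pt$. The natural map $\fP_L^j/\fP_L^{j+h+1}\to\fP_L^{j-h}/\fP_L^{j+1}$ is given by pairing with $1$ under the multiplication
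\[
 \fP_L^{-h}/\fP_L\times\fP_L^j/\fP_L^{j+h+1}\longrightarrow\fP_L^{j-h}/\fP_L^{j+1}.
\]
So its image in cohomology is killed by $\zeta$. We have $j+h+1\leq pj$ and $j+1\leq p(j-h)$. By \eqref{eq:log}, the same conclusion thus holds for
\[
 F_L^j/F_L^{j+h+1}\longrightarrow F_L^j/F_L^{j+1}\longrightarrow F_L^{j-h}/F_L^{j+1}.
\]
Consequently, for $z\in H^*(G,F_L^j)$, the image of $\zeta\cup z$ in $H^*(G,F_L^{j-h})$ comes from $H^*(G,F_L^{j+1})$. Let $I_j$ be the image of $H^*(G,F_L^j)$ in $H^*(G,F_L^{t+1})$. As $j-h\geq t+1$, we have shown that $\zeta I_j\subseteq I_{j+1}$. By Lemma \ref{lem:finite}(i), $I_j=0$ for large $j$. So a power of $\zeta$ kills $I_{pt+1}$.
\end{proof}

\begin{lemma} \label{lem:curve}
Let $\epsilon\in\{0,1\}$, and let $a\in\lambda^d$ satisfy $\varphi(a)=\epsilon a$. Then there is $\gamma\in(X\cO_K[X])^{\oplus d}$, with linear coefficient lifting $a$, such that the entries of
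\[
 \Delta=\gamma(X+Y+\epsilon XY)-_\cF\gamma(X)-_\cF\gamma(Y)
\]
lie in $\fP_K(X,Y)^p+(X,Y)^{p^2}$.
\end{lemma}

\begin{proof}
Start with a linear $\gamma$. The part of lowest degree $m$ in $\Delta$, or in $\bar\Delta$, is a symmetric $2$-cocycle. If $m$ is not a power of $p$, it can be removed by adding a term of degree $m$ to $\gamma$. Doing so over $\cO_K$, we achieve $\Delta\equiv0$ modulo degree $p$. The part of degree $p$ in $\bar\Delta$ is then $bC(X,Y)$ for some $b\in\lambda^d$. Adding $p$ copies of $X$ gives
\[
 \bar\gamma([p]X)-[p]\bar\gamma(X)\equiv b\sum_{i=1}^{p-1}C(iX,X)=-bX^p
\]
modulo degree $p+1$. The left hand side is $(\epsilon a-\varphi(a))X^p=0$, so $b=0$. Finally we remove the terms of $\bar\Delta$ of degrees $p<m<p^2$, lifting the corrections to $\cO_K$.
\end{proof}

\begin{prop} \label{prop:grow-one}
Suppose that $\varphi-1$ is not bijective, or that $t\geq2$ and $\varphi$ is not bijective. Then $\cx_G(F_L^1)=\rk(G)$.
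\end{prop}

\begin{proof}
For $|G|=p$ this is Corollary \ref{cor:one}. Let $|G|\geq p^2$, so that $p\nmid t$ by Lemma \ref{lem:coprime}. In the first case put $\epsilon=1$ and $z_\sigma=\sigma\pi/\pi-1$. In the second case put $\epsilon=0$ and $z_\sigma=\sigma(\pi^{-1})-\pi^{-1}$. Then $z$ is a cocycle for the group law $X+Y+\epsilon XY$, and the least of the valuations $v(z_\sigma)$ is $m=t-1+\epsilon\geq1$.

As $\lambda$ is finite, there is $a\neq0$ with $\varphi(a)=\epsilon a$. Let $\gamma$ be as in Lemma \ref{lem:curve}. The map $\sigma\mapsto\gamma(z_\sigma)$ satisfies the cocycle relation in $F_L^1$ up to terms of valuation at least
\[
 \min\{|G|+pm,\ p^2m\}>pt.
\]
For $\epsilon=0$, this inequality uses $|G|\geq p^2$, $t\geq2$ and $(p,t)\neq(2,2)$. We thus obtain a class in $H^1(G,F_L^1/F_L^{pt+1})$. Let $c$ be its image in $H^1(G,F_L^1/F_L^{t+1})$. Since $v(\gamma(z_\sigma))=v(z_\sigma)$ and $m\leq t$, the class $c$ is non-zero. It is persistent by Lemma \ref{lem:trivial}.

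By construction, the coboundary of $c$ in $H^2(G,F_L^{t+1})$ comes from $H^2(G,F_L^{pt+1})$. By Proposition \ref{prop:kill}, it is killed by some $\zeta\in\Sigma$. Hence $\zeta\cup c$ lifts to $H^*(G,F_L^1)$, and every lift is persistent.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:finite}, it remains to compute $\cx_E(F_L^n)$ for elementary abelian $E\subseteq P$. Write $E=(E\cap G_1)\times E'$. Then $L/L^{E'}$ is unramified, and \eqref{eq:inf} allows us to replace $L$ by $L^{E'}$ and $E$ by $E/E'\simeq E\cap G_1$. This preserves the level and the ramification groups of index at least $1$. It does not affect the bijectivity of $\varphi$ or $\varphi-1$, because the $p$-group $E'$ fixes a non-zero vector in any non-zero kernel. So we may assume that $E=G=G_1$.

We note that if $H$ is a complement of $G_2$ in $G$, then $t(\sigma H)\geq2$ for all $\sigma\notin H$. This follows from \eqref{eq:herbrand}, since every coset of $H$ meets $G_2$.

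Let $n>1$. Choose a subgroup $H$ of order $\gcd(n-1,[G:G_2])$ with $H\cap G_2=1$. By Theorem \ref{thm:A}, the module $F_L^n$ is cohomologically trivial for $H$. So \eqref{eq:inf} gives
\[
 \cx_G(F_L^n)=\cx_{G/H}(F_{L^H}^{n'}),\qquad n'=1+\frac{n-1}{|H|}>1.
\]
Either $n'\not\equiv1\bmod p$, or $H$ is a complement of $G_2$. In both cases the right hand side equals $\rk(G/H)$. This is clear if $H=G$, and follows from Proposition \ref{prop:grow-high} otherwise. It is the asserted value.

Let $n=1$. If $\varphi-1$ is not bijective, then Proposition \ref{prop:grow-one} gives complexity $\rk(G)$. If $\varphi-1$ and $\varphi$ are both bijective, then Theorem \ref{thm:A} gives complexity $0$. In the remaining case let $H$ be a complement of $G_2$. Then $F_L^1$ is cohomologically trivial for $H$ by Theorem \ref{thm:A}. So \eqref{eq:inf} and Proposition \ref{prop:grow-one} give complexity $\rk(G/H)=\rk(G_2)$.
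\end{proof}

\section{An application to abelian varieties} \label{sec:apps}

The following criterion extends the results on unramified extensions in \cite[Corollary 4.4]{Ma} and \cite[\S 4]{EN}. For the norm map in the ordinary case see \cite{Ma, LR}, and for elliptic curves in degree $p$ see \cite{Br}.

\begin{theorem}
Let $K$ be a local field, and let $B\neq0$ be an abelian variety over $K$ with good reduction $\overline B$. Then the $G$-module $B(L)$ is cohomologically trivial if and only if both of the following hold:
\begin{enumerate}
\item[(i)] the order of $\overline B(\lambda)$ is prime to $e$;
\item[(ii)] $L/K$ is weakly ramified or $\overline B$ is ordinary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cF$ be the formal group of the N\'eron model of $B$. We have an exact sequence
\[
 0\longrightarrow F_L^1\longrightarrow B(L)\longrightarrow\overline B(\lambda)\longrightarrow0.
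\]
Let $\ell$ be a prime dividing $e$, and let $U$ be a subgroup of order $\ell$ of the inertia group. The group $B(L^U)$ maps onto $\overline B(\lambda)$, and the norm of $U$ acts on $\overline B(\lambda)$ as multiplication by $\ell$. So $H^0(U,B(L))$ maps onto $\overline B(\lambda)/\ell$, and (i) is necessary.

Now assume (i). An $\ell$-Sylow subgroup of $G$ either has order prime to $|\overline B(\lambda)|$ or acts faithfully on $\lambda$. In the latter case its cohomology with values in $\overline B(\lambda)$ vanishes, by Lang's theorem and because finite modules have Herbrand quotient $1$. Hence $B(L)$ is cohomologically trivial if and only if $F_L^1$ is.

The map $\varphi$ is bijective if and only if $\overline B$ is ordinary. The non-zero fixed vectors of $\varphi$ correspond to embeddings $\mu_p\to\overline B$ over $\lambda$. By Cartier duality they correspond to surjections $\overline B{}^\vee[p]\to\Z/p\Z$. Such a surjection exists if and only if $1$ is an eigenvalue of Frobenius on the geometric points of $\overline B{}^\vee[p]$, that is, if and only if $p$ divides $|\overline B{}^\vee(\lambda)|=|\overline B(\lambda)|$. So (i) implies that $\varphi-1$ is bijective whenever $G_1\neq1$. The result now follows from Theorem \ref{thm:A}(ii).
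\end{proof}

\begin{thebibliography}{Haz78}

\bibitem[AE81]{AE} J.~L. Alperin and L. Evens, \emph{Representations, resolutions and Quillen's dimension theorem}, J. Pure Appl. Algebra \textbf{22} (1981), 1--9.

\bibitem[BC17]{BC} W. Bley and A. Cobbe, \emph{The equivariant local $\varepsilon$-constant conjecture for unramified twists of $\Z_p(1)$}, Acta Arith. \textbf{178} (2017), 313--383.

\bibitem[Bon03]{Bo} M.~V. Bondarko, \emph{Cohomology of formal group moduli and deeply ramified extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003), 19--24.

\bibitem[Bra14]{Br} J. Brau, \emph{Selmer groups of elliptic curves in degree $p$ extensions}, arXiv:1401.3304.

\bibitem[CG96]{CG} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem[EN16]{EN} N. Ellerbrock and A. Nickel, \emph{On formal groups and Tate cohomology in local fields}, arXiv:1612.04549.

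\bibitem[FM24]{FM} B. Forr\'as and K. M\"uller, \emph{On the cohomology of plus/minus Selmer groups of supersingular elliptic curves in weakly ramified base fields}, arXiv:2407.08430.

\bibitem[Gas65]{Ga} W. Gasch\"utz, \emph{Kohomologische Trivialit\"aten und \"au{\ss}ere Automorphismen von $p$-Gruppen}, Math. Z. \textbf{88} (1965), 432--433.

\bibitem[Haz74]{Ha} M. Hazewinkel, \emph{On norm maps for one dimensional formal groups I: The cyclotomic $\Gamma$-extension}, J. Algebra \textbf{32} (1974), 89--108.

\bibitem[Haz78]{Ha2} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[K\"oc04]{Ko} B. K\"ock, \emph{Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. \textbf{126} (2004), 1085--1107.

\bibitem[KR18]{KR} F.-V. Kuhlmann and A. Rzepka, \emph{The valuation theory of deeply ramified fields and its connection with defect extensions}, arXiv:1811.04396.

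\bibitem[Laz55]{La} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem[LR78]{LR} J. Lubin and M. Rosen, \emph{The norm map for ordinary abelian varieties}, J. Algebra \textbf{52} (1978), 236--240.

\bibitem[Maz72]{Ma} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem[Neu99]{Ne} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Ser79]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Uch65]{Uc} K. Uchida, \emph{On Tannaka's conjecture on the cohomologically trivial modules}, Proc. Japan Acad. \textbf{41} (1965), 249--253.

\end{thebibliography}

\end{document}
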